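\documentclass[a4paper, oneside, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\dist}{\operatorname{dist}}

\title[Clocks that wait for their neighbours]{Absence of time-periodic behaviour in every dimension for clocks that wait for their neighbours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Interacting particle systems, attractor properties, periodic behaviour, synchronisation, growth models}
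\subjclass{Primary 82C22; Secondary 60K35}

\begin{document}

\begin{abstract}
At each site of $\Z^d$ sits a clock with $q$ positions, which advances at exponential times unless this would take it too far ahead of a neighbour. These finite-range irreversible particle systems include the restricted solid-on-solid and single-step growth models, with heights read modulo $q$. We prove that, in every dimension and for every initial law, all weak limit points of the dynamics are stationary. For this class, the one-dimensional theorem of Mountford and Ram\'irez--Varadhan therefore holds on every $\Z^d$. We also show that no stationary measure under which the clocks keep running can break the rotation symmetry.
\end{abstract}

\maketitle

\section{Introduction and motivation}\label{sec:intro}
The interacting particle systems in this article are Markov processes on $\Omega=\Z_q^{\Z^d}$, $q\ge2$, in the framework of \cite{Lig85}, whose spins are clocks that turn in one direction only. Their generator is
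\begin{align}\label{eq:generator}
\mathscr{L}f(\eta)=\sum_{x\in\Z^d}c_x(\eta)\,[f(\eta^x)-f(\eta)],
\end{align}
where $\eta^x$ arises from $\eta$ by adding $1$ modulo $q$ at the site $x$. We write $(S(t))_{t\ge0}$ for the semigroup. Like Jahnel and K\"oppl \cite{JK24}, we are concerned with the following question.
\begin{enumerate}
\item[\textbf{(Q)}] Given an initial law $\mu$, must every weak limit point of $\mu S(t)$, as $t\to\infty$, be stationary?
\end{enumerate}

For finite-range systems on $\Z$ the answer is yes, by theorems of Mountford \cite{Mou95} and Ram\'irez--Varadhan \cite{RV96}. The reason is that time can be shifted cheaply. Multiplying all rates in the backward light cone of a site by $1+\tau/t$ turns time $t$ into time $t+\tau$, at an entropy cost of order $\tau^2t^{d-1}$. This cost is bounded only for $d=1$.

In general the answer is no. Following conjectures of Maes and Shlosman \cite{MS11}, Jahnel and K\"ulske \cite{JK14} built systems of the form \eqref{eq:generator} in $d\ge3$ whose law rotates forever, and Jahnel and K\"oppl \cite{JK24} did so in $d=1,2$. The rates in both constructions have unbounded range and are read off from Gibbs measures. The article \cite{JK24} closes by asking, among other things, how far the one-dimensional theorem extends to the plane, and what happens for explicit finite-range rates. Apart from systems whose convergence can be proved outright, the published positive answers to \textbf{(Q)} in $d\ge2$ that we know of start from an equilibrium with Gibbs or product structure, see for example \cite{Hol71,JK23,MT26}.

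We answer \textbf{(Q)} in all dimensions for what is arguably the most direct way of keeping clocks together, which is to forbid them to drift apart. Fix a finite symmetric set $\mathcal N\subset\Z^d\setminus\{0\}$ that generates $\Z^d$, and write $x\sim y$ if $y-x\in\mathcal N$. We call \eqref{eq:generator} a \emph{waiting system} if the following holds.
\begin{enumerate}
\item[\textbf{(W)}] There are speeds $\rho_x\in[\rho_-,\rho_+]\subset(0,\infty)$, and barriers $a_{xy}\in\Z_q$ with $a_{xy}+a_{yx}=-1$ for $x\sim y$, such that
\begin{align*}
c_x(\eta)=\rho_x\,\one\{\eta_x-\eta_y\neq a_{xy}\text{ for all }y\sim x\}.
\end{align*}
\end{enumerate}
Translation invariance is not assumed. For $q=2m+1$ and $a_{xy}\equiv m$, a clock waits whenever it is $m$ steps ahead of a neighbour. This is the restricted solid-on-solid model of \cite{KK89}, with heights read modulo $q$. For $q=2$, nearest neighbours and $a_{x,x+e_i}=1$, one obtains the single-step growth model, whose increments in $d=1$ form the totally asymmetric exclusion process. A configuration is \emph{jammed} if all its rates vanish. For these models in $d\ge2$ we know of no formula for any stationary measure under which the clocks move.

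Let $H_x(t)$ be the number of jumps at $x$ up to time $t$. Our main result is the following.

\begin{theorem}\label{thm:main}
Consider a waiting system on $\Z^d$, with any $d\ge1$. For every finite $\Lambda\subset\Z^d$ and every $\tau>0$ there is a constant $C$ such that, for all initial configurations and all $t\ge C$,
\begin{align}\label{eq:main}
\dTV\big((H_x(t))_{x\in\Lambda},\,(H_x(t+\tau))_{x\in\Lambda}\big)\le\frac{C}{\sqrt{\log\log\log t}}.
\end{align}
In particular, the following statements hold.
\begin{enumerate}[(a)]
\item For every initial law $\mu$, all weak limit points of $\mu S(t)$ are stationary.
\item Every family of laws $(\mu_t)_{t\in\R}$ with $\mu_tS(s)=\mu_{t+s}$ for all $s\ge0$ is constant. Hence there is no non-trivial time-periodic orbit.
\end{enumerate}
\end{theorem}

Here $\dTV$ is the total variation distance between the laws. The periodic orbits in \cite{JK14,JK24} consist of magnetised states. Our second theorem shows that waiting systems have no such states either, even though their rotation symmetry is only discrete.

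\begin{theorem}\label{thm:stationary}
Consider a waiting system on $\Z^d$, with any $d\ge1$, and a stationary measure $\mu$.
\begin{enumerate}[(a)]
\item If $\mu$ is extremal, then it is either the point mass at a jammed configuration or invariant under the global rotation $\eta\mapsto(\eta_x+1)_{x\in\Z^d}$.
\item If $\mu$ is extremal, then $S(t)f\to\mu(f)$ in $L^2(\mu)$ for all $f\in L^2(\mu)$.
\item Suppose that the rates and $\mu$ are translation invariant and that $\mu$ does not charge the set of jammed configurations. Then there is no long-range order at any wave vector $k\in\R^d$:
\begin{align*}
\frac1{L^d}\sum_{x\in\{1,\dots,L\}^d}e^{\mathrm ik\cdot x}\,e^{2\pi\mathrm i\eta_x/q}\longrightarrow0\quad\text{in }L^2(\mu),\text{ as }L\to\infty.
\end{align*}
\end{enumerate}
\end{theorem}

Grinstein, Mukamel, Seidin and Bennett \cite{GMSB93} argued that the phase of a noisy oscillating medium behaves like a growing interface, so that oscillations persist only if this interface is smooth. This predicts their absence in $d=2$, and leaves the matter to the details of the model in $d\ge3$. Our theorems confirm the planar prediction for waiting systems, and show that no increase of the dimension, the range or $q$ helps them.

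The jump times of a waiting system are last-passage times in $d+1$ dimensions. The published perturbation methods that show such times to be spread out are planar \cite{NP95,BC20,Elb24}, which corresponds to $d=1$ here. See \cite{ADH17,DEP23} for higher dimensions. Moreover, spread of individual passage times is less than \textbf{(Q)} requires. We have to shift several of them jointly in total variation, at a random jump number, on an inhomogeneous graph determined by an arbitrary initial configuration. The main tool is an estimate that holds for all geodesics at once, Proposition \ref{prop:balance}.

Let us be clear about the scope. We do not settle \textbf{(Q)} for arbitrary planar systems. Waiting systems have hard constraints, so they are not locally irreducible, in contrast to the examples in \cite{JK14,JK24}.

\subsection{Organisation of the manuscript}
Section \ref{sec:overview} explains the idea informally. Section \ref{sec:strategy} contains the definitions and the precise intermediate statements, and Section \ref{sec:proofs} proves them and the two theorems. Section \ref{sec:outlook} lists some questions that our method does not answer.

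\section{Proof overview}\label{sec:overview}
The $n$-th jump at $x$ has to wait for certain jumps at the neighbours of $x$. Its time is therefore the weight of the heaviest chain of waiting times leading back to time zero. Take the chain behind the first jump at $x$ after time $t$, and prolong one of its waiting times by $\tau$. This jump is then delayed by exactly $\tau$, and no jump is delayed by more. If the operation almost preserves the law of the waiting times, Theorem \ref{thm:main} follows by a short argument. It alters a single variable instead of a whole light cone, which is why it can work in every dimension.
\medskip

To analyse it, we hide a bit in most waiting times. Switching a bit from zero to one adds $\tau$ to the waiting time and multiplies the probability by a constant $\lambda$. Switching a random zero on a heaviest path almost preserves the law, provided that the number of ones that could be switched back is not much larger than $\lambda$ times the number of zeros. We call this \emph{balance}. It fails on trees, where the maximum of a branching random walk is tight around its median \cite{AR09}, so the polynomial growth of $\Z^d$ has to enter.
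\medskip

Suppose that a long heaviest path has a surplus of ones of density $\beta$, and look at a piece of length $r$. If a large multiple of $\beta^{-1}\log r$ randomly chosen ones could be switched off while the piece stays optimal, the likelihood would grow by a large power of $r$. Such pieces are too rare in a graph of polynomial growth to be met often by any path. So competing paths must prevent this.

Now move ones, one at a time, from the piece to a nearby piece. This almost preserves the law. Very short competitors can be respected by choosing the ones suitably, and very long competitors do not notice the move. The obstruction must hence come from competitors of length roughly $r$, and we deduce that these pin down a fraction at least $c\beta^2/\log r$ of the path. Different scales pin down essentially disjoint parts. We can use scales $r_j$ with $\log r_j$ of order $j\log j$, and since $\sum_j1/(j\log j)$ diverges, $\beta$ has to be small.
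\medskip

The picture behind this argument is the effect of a finite population on a pulled front, due to Brunet and Derrida \cite{BD97}. Several standard devices also appear: the last-passage description of blocking systems \cite{Ros81,BCOQ92}, Bernoulli decompositions \cite{AGKW09}, exchangeable pairs \cite{Ste86} and counting as for greedy lattice animals \cite{CGGK93}. The versions that we need are proved below.

\section{Strategy of proof}\label{sec:strategy}
\subsection{Setting and notation}
We fix a waiting system, a number $\tau>0$ and an initial configuration $\eta$. Unless stated otherwise, constants depend only on $d,q,\mathcal N,\rho_\pm$ and $\tau$. In particular, they do not depend on $\eta$. The graph distance for $\sim$ is denoted by $\dist$.

For $x\sim y$, let $b_{xy}\in\{0,\dots,q-1\}$ be the representative of $a_{xy}-\eta_x+\eta_y$. This is the number of jumps that $x$ can make before it has to wait for $y$. By \textbf{(W)} we have $b_{xy}+b_{yx}=q-1$.

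\subsection{Jump times as last-passage times}
Let $V=\Z^d\times\{1,2,\dots\}$. The vertex $(x,n)$ stands for the $n$-th jump at $x$, and $n$ is its \emph{level}. Draw arrows from $(x,n)$ to $(x,n-1)$ and to $(y,n-b_{xy})$ for all $y\sim x$, as far as these points lie in $V$. Let $B(v,r)$ be the set of vertices within $r$ steps of $v$, ignoring directions. Since arrows have bounded length in $\Z^{d+1}$, there is a constant $D$ with
\begin{align}\label{eq:growth}
|B(v,r)|\le r^D\qquad\text{for all }v\in V\text{ and }r\ge2.
\end{align}

Some initial configurations contain deadlocks. We therefore let $V^\circ$ be the set of vertices from which no infinite walk along arrows starts, where walks may repeat vertices. No arrow leaves $V^\circ$, there is no cycle in $V^\circ$, and by K\"onig's lemma only finitely many walks start from each of its vertices. A \emph{path} is a walk along arrows in $V^\circ$. Its \emph{length} is its number of vertices.

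Give each $v=(x,n)$ an independent exponential weight $w_v$ of rate $\rho_x$, and let the weight of a path be the sum over its vertices. For $v\in V^\circ$, the \emph{maximal path} from $v$ is the heaviest path starting at $v$, and $T(v)$ is its weight. For $v\notin V^\circ$ put $T(v)=\infty$. A \emph{geodesic} is a path that is heavier than all other paths with the same first and last vertex. Subpaths of maximal paths and of geodesics are geodesics.

\begin{lemma}\label{lem:representation}
The jump counts of the process started from $\eta$ can be realised as $H_x(t)=\#\{n\colon T(x,n)\le t\}$. They satisfy $\E H_x(t)\le\rho_+t$ and
\begin{align}\label{eq:lipschitz}
|H_x(t)-H_y(t)|\le q\dist(x,y).
\end{align}
\end{lemma}

\subsection{Bits and balance}
Choose $\lambda\in(0,1)$ so small that $p=(1+\lambda e^{\rho_+\tau})^{-1}$ satisfies $2(|\mathcal N|+1)\sqrt{1-p}\le e^{-1}$. Let $\nu_v$ be the law of $w_v$ and $\nu_v^\tau$ the law of $w_v+\tau$. As $\nu_v^\tau\le e^{\rho_+\tau}\nu_v$, we can define independent pairs $(\xi_v,\sigma_v)\in(0,\infty)\times\{0,1,*\}$ by
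\begin{align*}
\PP(\xi_v\in\cdot\,,\sigma_v=0)&=p\,\nu_v,\qquad\PP(\xi_v\in\cdot\,,\sigma_v=1)=\lambda p\,\nu_v,\\
\PP(\xi_v\in\cdot\,,\sigma_v=*)&=\nu_v-p\,\nu_v-\lambda p\,\nu_v^\tau.
\end{align*}
Then $w_v=\xi_v+\tau\one\{\sigma_v=1\}$ has law $\nu_v$. We call $\omega=(\xi,\sigma)$ the \emph{environment}. A vertex is a \emph{zero} if $\sigma_v=0$ and a \emph{one} if $\sigma_v=1$. In both cases we call $\sigma_v$ a \emph{bit} and write $\omega^v$ for the environment with this bit switched. For measurable $f\ge0$ we have
\begin{align}\label{eq:switch}
\E\big[f(\omega)\one\{\sigma_v=1\}\big]=\lambda\,\E\big[f(\omega^v)\one\{\sigma_v=0\}\big].
\end{align}
We discard the null set on which the sums of $\xi$ over two different paths differ by an integer multiple of $\tau$. Then there are no ties, whatever the bits are.

Let $z(A)$ be the number of zeros in a set or path $A$. A given path of length $r$ has fewer than $r/2$ zeros with probability at most $2^r(1-p)^{r/2}$. By the choice of $\lambda$, for every $v$,
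\begin{align}\label{eq:zeros}
\PP(\text{some path of length $r$ from $v$ has fewer than $r/2$ zeros})\le e^{-r}.
\end{align}

A one on a geodesic $\gamma$ is \emph{removable} if $\gamma$ is still a geodesic after this one is switched off. Let $u(\gamma)$ be the number of removable ones. The next statement is the heart of the article.

\begin{proposition}[All geodesics are balanced]\label{prop:balance}
There is a constant $C_0\ge1$ such that, with $\beta_N=C_0(\log\log\log N)^{-1/2}$, for all large $N$ and all $o\in V^\circ$,
\begin{align*}
\PP\big(u(\gamma)\ge\lambda z(\gamma)+4\beta_NN\text{ for some geodesic $\gamma$ of length $N$ from $o$}\big)\le e^{-N^{1/4}}.
\end{align*}
\end{proposition}

\subsection{The steps towards balance}\label{sec:steps}
Throughout this subsection, $o$ is fixed, $\gamma$ is a path of length $N$ from $o$, and $\beta=\beta_N$. We identify the vertices of $\gamma$ with $1,\dots,N$. All statements are for $N$ above a threshold that may depend on $C_0$. In particular $\beta\le1$.

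\subsubsection{Constraints along a geodesic}
A \emph{fibre} is obtained by fixing $\gamma$, all $\xi_v$, all $\sigma_v$ off $\gamma$, and the set of vertices of $\gamma$ that carry a $*$. Within a fibre only the bits on $\gamma$ vary. We only consider fibres in which $\gamma$ is a geodesic for some value of these bits.

\begin{lemma}\label{lem:intervals}
For each fibre there are integers $m_J$, indexed by the intervals $J\subset\{1,\dots,N\}$, such that $\gamma$ is a geodesic if and only if every $J$ contains at least $m_J$ ones.
\end{lemma}

Suppose that $\gamma$ is a geodesic. An interval $J$ is \emph{tight} if it contains exactly $m_J$ ones. For a one at $k$, let $L_k$ be the smallest cardinality of a tight interval containing $k$, with $L_k=\infty$ if there is none. Thus $k$ is removable precisely when $L_k=\infty$. We call $k$ \emph{$\ell$-free} if $L_k>\ell$. Within a fibre, whether $k$ is an $\ell$-free one depends only on the bits at the positions $k'$ with $|k'-k|<\ell$.

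\subsubsection{Scales}
For the integers $j$ with $\log\log N\le j\le\sqrt{\log N}$ we set
\begin{align*}
\ell_j=((j-1)!)^8,\qquad r_j=j^4\ell_j,\qquad\text{so that}\qquad\ell_{j+1}=j^4r_j.
\end{align*}
Sums over $j$ always refer to this range. Let $\ell_*$ be the largest of the $\ell_{j+1}$. Then
\begin{align}\label{eq:scales}
\ell_*=N^{o(1)},\qquad\log r_j\le8j\log j,\qquad\sum_j\frac1{j\log j}\ge\frac12\log\log\log N.
\end{align}
A one at $k$ is \emph{$j$-terminal} if $\ell_j<L_k<\infty$ and, for at least one choice of sign, no tight interval contains both $k$ and $k\pm3r_j$. These are the ones that are pinned down at scale $j$. The following deterministic bound says that the scales have to share the path.

\begin{lemma}\label{lem:terminal}
On every geodesic of length $N$ we have $\sum_j\#\{j\text{-terminal ones}\}\le2N$.
\end{lemma}

For the rest of this subsection, fix $j$ and write
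\begin{align*}
\ell=\ell_j,\qquad r=r_j,\qquad\kappa=(D+1)^2+1,\qquad W=\big\lceil8(\kappa+D+1)\beta^{-1}\log r\big\rceil.
\end{align*}

\subsubsection{Exceptional vertices}
Call a path $\pi$ of length $r$ \emph{optimal} if it is heavier than every other path of length $r$ with the same first and last vertex. Let $n_W(\pi)$ be the number of ordered $W$-tuples of distinct ones on $\pi$ such that $\pi$ is optimal after all of them are switched off, and put
\begin{align*}
\Psi(\pi)=\frac{n_W(\pi)}{\big(\lambda(z(\pi)+W)\big)^W}.
\end{align*}
A vertex $v$ is \emph{exceptional} if some path $\pi$ of length $r$ from $v$ has $\Psi(\pi)\ge r^{\kappa+D}$ or $z(\pi)<r/2$.

\begin{lemma}\label{lem:exceptional}
With probability at least $1-e^{-\sqrt N}$, every path of length $N$ from $o$ contains at most $N/r$ exceptional vertices.
\end{lemma}

\subsubsection{The transfer chain}
For $0\le i\le N-3r$ consider the two blocks
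\begin{align*}
I=\{i+1,\dots,i+r\},\qquad I'=\{i+2r+1,\dots,i+3r\}
\end{align*}
on a geodesic $\gamma$. Let $F(I)$ and $F(I')$ be their numbers of $\ell$-free ones. A \emph{move} is a pair $(k,k')$, where $k$ is an $\ell$-free one in one block and $k'$ is a zero in the other. To perform it means to switch both bits. The move is \emph{forward} if $k\in I$ and \emph{backward} otherwise. It is \emph{blocked} if $\gamma$ is not a geodesic after it is performed.

One step of the \emph{$i$-th transfer chain} picks $(k,k')$ uniformly from $I\times I'$. If this is an unblocked move, it is performed. If it is a blocked move, the chain dies. Otherwise nothing happens.

Let $\mathfrak m$ be the product of $\PP$ and the counting measure on paths of length $N$ from $o$, restricted to the pairs $(\omega,\gamma)$ for which $\gamma$ is a geodesic in $\omega$. A probability measure $Q$ is \emph{regular} if it has a positive density with respect to $\mathfrak m$ whose values at any two such pairs that differ in at most two bits on $\gamma$ have a ratio in $[1-N^{-1/3},1+N^{-1/3}]$. The first of the next two lemmas says that, from a regular start, only terminal ones can kill the chain quickly.

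\begin{lemma}\label{lem:survival}
Let $Q$ be regular, and let $N\theta_j$ be the expected number of $j$-terminal ones under $Q$. If the transfer chains start from $Q$, then for all $n\ge1$,
\begin{align*}
\sum_{i=0}^{N-3r}Q(\text{the $i$-th chain dies within $n$ steps})\le nN\big(8\lambda^{-1}\theta_j+9j^{-2}\big).
\end{align*}
\end{lemma}

We call $i$ \emph{biased} if $F(I)\ge\lambda z(I)+\beta r$ and neither of the first vertices of $I$ and $I'$ is exceptional.

\begin{lemma}\label{lem:death}
Started from a pair $(\omega,\gamma)$ in which $i$ is biased, the $i$-th chain dies within $\lceil32W/\lambda\rceil$ steps with probability at least $1/4$.
\end{lemma}

Proposition \ref{prop:balance} follows by applying these lemmas to a measure tilted towards unbalanced geodesics and summing over $j$.

\subsection{Delaying a geodesic}
Since balance holds for all geodesics simultaneously, we may use it for a geodesic chosen in a way that depends on the whole environment.

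\begin{proposition}[Delays are almost invisible]\label{prop:delay}
Let $N$ be large and let $O\subset V^\circ$ have at most $N^3$ elements. Let $\pi$ and $\pi'$ be measurable maps that assign to each environment either $\emptyset$ or one of its geodesics of length $N$ starting in $O$. Assume that
\begin{align}\label{eq:consistent}
\pi'(\omega^v)=\pi(\omega)\qquad\text{for every zero $v$ on $\pi(\omega)$.}
\end{align}
Obtain $\omega^+$ from $\omega$ by switching a uniformly chosen zero on $\pi(\omega)$, and put $\omega^+=\omega$ if there is none. Then
\begin{align*}
\dTV(\omega^+,\omega)\le C\beta_N+\PP(\pi=\emptyset,\ \pi'\ne\emptyset).
\end{align*}
\end{proposition}

For Theorem \ref{thm:main} we take for $\pi$ and $\pi'$ the beginnings of the maximal paths behind the first jumps at a given site after the times $t$ and $t+\tau$.

\subsection{Comparison with the rotated process}
For Theorem \ref{thm:stationary}, assume that $V^\circ=V$. For $v$ of level at least $2$, let $T'(v)$ be the largest weight of a path from $v$ that avoids level $1$, and put $T'=0$ on level $1$. Let $H'_x(t)=\#\{n\colon T'(x,n)\le t\}$. The part of $V$ above level $1$ is a copy of $V$. Hence $H'$ has the law of $H+1$, and $\eta+H'(t)$ is the process started from the rotated configuration. Clearly $T'\le T$.

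\begin{lemma}\label{lem:merge}
Let $n$ be large, let $K\ge1$, and let $A$ be a finite set of vertices of level at least $2$ that contains $(0,n)$. Let $\Delta$ be the diameter of the set of numbers $\{T(v),T'(v)\colon v\in A\}$. Then
\begin{align*}
\PP(T-T'\text{ is not constant on }A)\le\PP(\Delta>K)+C|A|K\beta_{\lfloor n/q\rfloor}.
\end{align*}
\end{lemma}

Thus the two processes mostly show the same local history with a time lag, and so they have the same time averages. The idea of forcing geodesics to overlap by perturbing one of two comparable passage times is also used in \cite{DEP23}.

\begin{remark}
Because \eqref{eq:main} concerns the jump counts, parts (a) and (b) of Theorem \ref{thm:main} extend to every particle system that is driven by a waiting system and whose state at $x$ is a function of $H_x(t)$ and the initial configuration. An example is the usual asynchronous simulation of an arbitrary deterministic cellular automaton by counters modulo $3$, see \cite{Gac01}. However elaborate the automaton is, its simulation cannot keep time.
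\end{remark}

\section{Proofs}\label{sec:proofs}
\subsection{The last-passage representation}
\begin{proof}[Proof of Lemma \ref{lem:representation}]
We have $T(v)=w_v+\max_{v\to v'}T(v')$, with $\max\emptyset=0$. This also holds outside $V^\circ$, since every vertex there has an arrow to another such vertex. Define $H$ as in the statement. The recursion gives $H_x-H_y\le b_{xy}$ for $x\sim y$, which implies \eqref{eq:lipschitz}. It also gives $T(x,n)\ge w_{(x,1)}+\dots+w_{(x,n)}$, and hence $\E H_x(t)\le\rho_+t$.

Put $\eta(t)=\eta+H(t)$ modulo $q$. Since $b_{xy}+b_{yx}=q-1$, the integer $b_{xy}-H_x(t)+H_y(t)$ lies in $\{0,\dots,q-1\}$, and it represents $a_{xy}-\eta_x(t)+\eta_y(t)$. So while $H_x(t)=n-1$, the rate $c_x(\eta(t))$ is positive exactly when $H_y(t)\ge n-b_{xy}$ for all $y\sim x$. Once this condition holds it continues to hold, and by the recursion the $n$-th jump at $x$ follows after the independent exponential time $w_{(x,n)}$. By the lack of memory of these times, $\eta(t)$ solves the martingale problem for $\mathscr L$. For bounded finite-range rates the solution is unique, see \cite[Section I.5]{Lig85}.
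\end{proof}

\subsection{Constraints and terminal ones}
\begin{proof}[Proof of Lemma \ref{lem:intervals}]
A \emph{detour} is a path that starts and ends on $\gamma$, has no other vertex on $\gamma$, and is not a single arrow of $\gamma$. As there are no cycles, it leads from some $k$ to some $k'>k$ and bypasses the possibly empty interval $J=\{k+1,\dots,k'-1\}$. Each detour yields a competitor of $\gamma$. Conversely, every competitor follows $\gamma$ except along detours that bypass disjoint intervals. So $\gamma$ is a geodesic if and only if, for every detour, the bypassed interval is heavier than the interior of the detour. Within a fibre, this is a lower bound on the number of ones in $J$. Let $m_J$ be the least non-negative integer that meets all these bounds for $J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:terminal}]
The ranges $(\ell_j,\ell_{j+1}]$ are disjoint, so the $j$-terminal ones with $L_k\le\ell_{j+1}$ contribute at most $N$ in total.

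Now fix $j$, write $r=r_j$, and let $\mathcal T$ be the set of ones $k$ with $\ell_{j+1}<L_k<\infty$ such that no tight interval contains both $k$ and $k+3r$. Let $k<\tilde k$ be in $\mathcal T$. There is a tight interval that contains $\tilde k$, has more than $\ell_{j+1}$ elements and ends before $\tilde k+3r$. It therefore contains all integers from $\tilde k+3r-\ell_{j+1}$ to $\tilde k$. If $3r\le\tilde k-k\le\ell_{j+1}-3r$, it contains both $k$ and $k+3r$, which is excluded.

Since $\ell_{j+1}\ge6r$, any $\ell_{j+1}/2$ consecutive positions thus contain at most $3r$ elements of $\mathcal T$. This gives $|\mathcal T|\le3r(2N/\ell_{j+1}+1)\le9Nj^{-4}$. The same bound holds for the other sign, and $\sum_j18j^{-4}\le1$ for large $N$.
\end{proof}

\subsection{Exceptional vertices are rare on every path}
\begin{proof}[Proof of Lemma \ref{lem:exceptional}]
Fix a path $\pi$ of length $r$. Write $n_W(\pi)$ as a sum over $W$-tuples of distinct vertices, and apply \eqref{eq:switch} at each vertex of the tuple. This gives
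\begin{align*}
\E\Psi(\pi)=\sum_{v_1,\dots,v_W}\E\big[z(\pi)^{-W};\ v_1,\dots,v_W\text{ are zeros, $\pi$ is optimal}\big]\le\PP(\pi\text{ is optimal}).
\end{align*}
There is at most one optimal path from $v$ to each endpoint. By \eqref{eq:growth}, the sum of $\E\Psi(\pi)$ over all $\pi$ from $v$ is thus at most $r^D$. Markov's inequality and \eqref{eq:zeros} show that $v$ is exceptional with probability at most $r^{-\kappa}+e^{-r}\le2r^{-\kappa}$. This event depends only on the environment in $B(v,r)$.

Suppose that a path of length $N$ from $o$ contains more than $N/r$ exceptional vertices. Choosing greedily and using \eqref{eq:growth}, we find $s=\lceil N/(r(2r)^D)\rceil$ of them whose balls of radius $r$ are disjoint. Call them $v_1,\dots,v_s$, let $i_1<\dots<i_s$ be their positions on the path, and put $v_0=o$ and $i_0=0$. Then $v_m\in B(v_{m-1},i_m-i_{m-1})$. By \eqref{eq:growth} and the inequality of arithmetic and geometric means, the number of possible sequences $(v_1,\dots,v_s)$ is at most
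\begin{align*}
\binom Ns\Big(\frac{2N}s\Big)^{Ds}\le\Big(\frac{eN}s\Big)^{(D+1)s}\le\big(Cr^{(D+1)^2}\big)^s.
\end{align*}
By independence, each sequence consists of exceptional vertices with probability at most $(2r^{-\kappa})^s$. The union bound gives $(2C/r)^s\le e^{-s}$, and $s\ge\sqrt N$ because $r=N^{o(1)}$.
\end{proof}

\subsection{The transfer chain}
\begin{proof}[Proof of Lemma \ref{lem:survival}]
The claim is linear in $Q$, so we may condition on a fibre. Then $Q$ is a measure on the finite set of bit strings $\sigma$ for which $\gamma$ is a geodesic. By \eqref{eq:switch}, $Q(\sigma)$ is proportional to $\lambda^{\#\text{ones}}$ times the density of $Q$. Note that $N^{-1/3}\le j^{-2}$. Let $r^2B_i$ be the expected number of blocked moves, forward or backward, for the blocks with index $i$.
\medskip

\textit{Step 1: Blocked moves.} Let $(k,k')$ be a blocked move of $\sigma$. Then some tight interval contains $k$ but not $k'$. Let $\sigma'$ arise from $\sigma$ by switching only $k'$. Then $\gamma$ is a geodesic for $\sigma'$, and the tight intervals of $\sigma'$ are those tight intervals of $\sigma$ that avoid $k'$. In $\sigma'$ we therefore have $\ell<L_k<\infty$, and no tight interval contains $k'$. As $|k-k'|<3r$, this means that $k$ is $j$-terminal in $\sigma'$. The map $\sigma\mapsto\sigma'$ is injective and $Q(\sigma)\le2\lambda^{-1}Q(\sigma')$. Hence
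\begin{align*}
Q\big((k,k')\text{ is a blocked move}\big)\le2\lambda^{-1}Q(k\text{ is $j$-terminal}).
\end{align*}
Each $k$ lies in $I\cup I'$ for at most $2r$ values of $i$, and then has $r$ possible partners. It follows that
\begin{align}\label{eq:blocked}
\sum_iB_i\le4\lambda^{-1}N\theta_j.
\end{align}

\textit{Step 2: Forward and backward moves are almost equally numerous.} Fix $i$. Suppose that the unblocked move $(k,k')$ leads from $\sigma$ to $\tilde\sigma$. An interval with at most $\ell$ elements that contains $k'$ does not contain $k$, so it is not tight in $\tilde\sigma$. Hence $(k',k)$ is an unblocked move of $\tilde\sigma$, and it leads back to $\sigma$. Reversal is thus a bijection between the unblocked forward moves and the unblocked backward moves, each taken together with its starting string. Moves preserve the number of ones, so $Q(\tilde\sigma)\ge(1-j^{-2})Q(\sigma)$.

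The number of forward moves minus the number of backward moves is $r^2Y$, where
\begin{align*}
Y=r^{-2}\big(F(I)z(I')-F(I')z(I)\big).
\end{align*}
An unblocked move changes each $F$ by at most $2\ell$ and each $z$ by $1$. It therefore changes $Y$ by at most $6\ell/r=6j^{-4}$. Let $g(y)=\min\{1,j^2y_+\}$. Pairing each unblocked forward move $\sigma\to\tilde\sigma$ with its reversal, we get
\begin{align*}
\E_Q[Yg(Y)]\le B_i+\frac1{r^2}\sum_{\sigma\to\tilde\sigma}\big[Q(\sigma)g(Y(\sigma))-Q(\tilde\sigma)g(Y(\tilde\sigma))\big]\le B_i+7j^{-2}.
\end{align*}
Since $y_+\le yg(y)+j^{-2}$, this yields $\E_QY_+\le B_i+8j^{-2}$.
\medskip

\textit{Step 3: $Q$ is almost stationary.} Let $P$ be the substochastic transition matrix of the chain. Each forward move of $\sigma$ takes the mass $r^{-2}Q(\sigma)$ away from $\sigma$. By Step 2, each unblocked backward move of $\sigma$ corresponds to an inflow of at least $(1-j^{-2})r^{-2}Q(\sigma)$. Therefore
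\begin{align*}
\sum_\sigma\big(Q(\sigma)-QP(\sigma)\big)_+\le\E_QY_++B_i+j^{-2}\le2B_i+9j^{-2}.
\end{align*}
The probability of death within $n$ steps equals $\sum_{m=0}^{n-1}(Q-QP)(P^m1)$, and $0\le P^m1\le1$. It is hence at most $n(2B_i+9j^{-2})$. Now sum over $i$ and use \eqref{eq:blocked}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:death}]
By \eqref{eq:scales} we have $\ell W/r\le C\beta^{-1}j^{-3}\log j$. Since $j\ge\log\log N$, this is at most $\beta/6$ for large $N$. Let $F(I)$ and $z(I)$ refer to the starting point, and put $F_0=F(I)-2\ell W$. Because $i$ is biased, both blocks contain at least $r/2$ zeros, and
\begin{align}\label{eq:F0}
F_0\ge\lambda(z(I)+W)+\beta r/2\ge\lambda r/2.
\end{align}

As long as the chain is alive and has performed fewer than $W$ moves, $I$ contains at least $F_0$ ones that are $\ell$-free, and $I'$ contains at least $r/2-W\ge r/4$ zeros. Each step then picks a move with probability at least $\lambda/8$. So the expected time until the chain has died or performed $W$ moves is at most $8W/\lambda$. By Markov's inequality, one of the two happens within $\lceil32W/\lambda\rceil$ steps with probability at least $3/4$.

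Assume that the lemma is false. Then the chain performs $W$ moves with probability at least $1/2$. Whenever a move is picked, its vertex in $I$ is uniform among the current $\ell$-free ones of $I$. A given tuple $(k_1,\dots,k_W)$ of switched vertices in $I$ therefore has probability at most $F_0^{-W}$, and at least $F_0^W/2$ different tuples must occur.

For each of them, $\gamma$ is a geodesic after the $W$ moves, so its subpath $\pi$ on $I$ is optimal. It remains optimal if we undo the switches in $I'$, since this only lowers weights off $\pi$. Hence $n_W(\pi)\ge F_0^W/2$ in the starting environment. By \eqref{eq:F0} and $\lambda(z(I)+W)\le2r$,
\begin{align*}
\Psi(\pi)\ge\tfrac12(1+\beta/4)^W\ge\tfrac12e^{\beta W/8}\ge r^{\kappa+D}.
\end{align*}
So the first vertex of $I$ is exceptional, and $i$ is not biased. This is a contradiction.
\end{proof}

\subsection{All geodesics are balanced}
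\begin{proof}[Proof of Proposition \ref{prop:balance}]
Assume that the probability in the statement exceeds $e^{-N^{1/4}}$. For a geodesic $\gamma$ of length $N$ from $o$, let
\begin{align*}
X_\ell=\#\{\ell\text{-free ones on }\gamma\}-\lambda z(\gamma).
\end{align*}
This is non-increasing in $\ell$, lies in $[-N,N]$, and is at least $u(\gamma)-\lambda z(\gamma)$. Let $Q$ be the probability measure whose density with respect to $\mathfrak m$ is proportional to
\begin{align*}
G=\exp\big(-N^{-1/2}(4\beta N-X_{\ell_*})_+\big).
\end{align*}
Switching two bits changes $X_{\ell_*}$ by at most $4\ell_*=N^{o(1)}$, so $Q$ is regular.

By assumption, $\mathfrak m(G=1)\ge e^{-N^{1/4}}$, and therefore $Q\le e^{N^{1/4}}G\,\mathfrak m$. Each environment has at most $N^D$ geodesics of length $N$ from $o$, one for each endpoint. Consequently,
\begin{align*}
Q(X_{\ell_*}\le3\beta N)\le N^De^{N^{1/4}-\beta\sqrt N},
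\end{align*}
and so $\E_QX_\ell\ge\frac52\beta N$ for all $\ell\le\ell_*$.

Now fix $j$ and use the notation of Section \ref{sec:steps}. By Lemma \ref{lem:exceptional}, the expected number of exceptional vertices on $\gamma$ under $Q$ is at most
\begin{align*}
N/r+N^{D+1}e^{N^{1/4}-\sqrt N}\le2N/r.
\end{align*}
All but at most $4r$ positions lie in $I$ for exactly $r$ values of $i$. Hence
\begin{align*}
\sum_{i=0}^{N-3r}\big(F(I)-\lambda z(I)\big)\ge rX_\ell-4r^2.
\end{align*}
No summand exceeds $r$, so at least $X_\ell-\beta N-4r$ summands are at least $\beta r$. The expected number of biased indices is therefore at least
\begin{align*}
\tfrac32\beta N-4r-4N/r\ge\beta N.
\end{align*}

Put $n=\lceil32W/\lambda\rceil$. By \eqref{eq:scales} we have $n\le C_1\beta^{-1}j\log j$, where $C_1$ does not depend on $C_0$. Lemmas \ref{lem:death} and \ref{lem:survival} give $\beta N/4\le nN(8\lambda^{-1}\theta_j+9j^{-2})$, and thus
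\begin{align*}
\frac{\beta^2}{4C_1\,j\log j}\le8\lambda^{-1}\theta_j+9j^{-2}.
\end{align*}
We sum over $j$. By Lemma \ref{lem:terminal} we have $\sum_j\theta_j\le2$. With \eqref{eq:scales} and the definition of $\beta$ we arrive at $C_0^2\le8C_1(16\lambda^{-1}+1)$. This is false if $C_0$ was chosen large enough.
\end{proof}

\subsection{Delays are almost invisible}
\begin{proof}[Proof of Proposition \ref{prop:delay}]
Fix $\omega$, and suppose that $v$ is a one in $\omega$ that lies on $\pi(\omega^v)$. By \eqref{eq:consistent} we have $\pi(\omega^v)=\pi'(\omega)$. This path is a geodesic in $\omega^v$, so $v$ is a removable one on $\pi'(\omega)$. In $\omega^v$ the path has $z(\pi'(\omega))+1$ zeros. By \eqref{eq:switch}, the law of $\omega^+$ therefore has a density $h$ with respect to $\PP$ that satisfies
\begin{align*}
h\le\one\{\pi\text{ contains no zero}\}+\one\{\pi'\ne\emptyset\}\,\frac{u(\pi')}{\lambda(z(\pi')+1)}\le1+\frac N\lambda.
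\end{align*}
By Proposition \ref{prop:balance} and \eqref{eq:zeros}, outside an event of probability $2N^3e^{-N^{1/4}}$, every geodesic of length $N$ from $O$ satisfies $u\le\lambda z+4\beta_NN$ and $z\ge N/2$. In that case
\begin{align*}
h\le\one\{\pi=\emptyset\}+\one\{\pi'\neq\emptyset\}(1+8\beta_N/\lambda)\le1+8\beta_N/\lambda+\one\{\pi=\emptyset,\ \pi'\neq\emptyset\}.
\end{align*}
The claim follows from $\dTV(\omega^+,\omega)=\E(h-1)_+$.
\end{proof}

\subsection{Stationarity of all limit points}
\begin{proof}[Proof of Theorem \ref{thm:main}]
In this proof, constants may also depend on $\Lambda$. Fix $x\in\Lambda$, put $N=\lfloor\sqrt t\rfloor$, and let $O$ be the set of $(x,n)\in V^\circ$ with $n\le N^3$. For $s\in\{t,t+\tau\}$ let $v_s=(x,H_x(s)+1)$. If $v_s\in O$ and the maximal path from $v_s$ has length at least $N$, let $\pi_s$ consist of its first $N$ vertices. Otherwise put $\pi_s=\emptyset$.
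\medskip

\textit{Step 1: The delay at $x$.} Switching a zero on $\pi_t$ raises $T(v_t)$ by exactly $\tau$ and does not change the maximal path from $v_t$. It raises every other finite value of $T$ by at most $\tau$. The number of jumps at $x$ up to time $t+\tau$ in the new environment thus equals the old value of $H_x(t)$. This proves \eqref{eq:consistent} for $\pi=\pi_t$ and $\pi'=\pi_{t+\tau}$.

Let $\mathcal E$ be the event that $v_t\in V^\circ$ and $\pi_t$ contains no zero. Since $T(v_t)>t$, on $\mathcal E$ one of the following occurs: $H_x(t)\ge N^3$, or a vertex within $N$ steps of $O$ has weight above $t/N$, or a path of length $N$ from $O$ has no zero. Hence
\begin{align*}
\PP(\mathcal E)\le\rho_+tN^{-3}+N^{3+D}e^{-\rho_-\sqrt t}+N^3e^{-N}\le C\beta_N.
\end{align*}
If $v_t\notin V^\circ$, then $x$ never jumps after time $t$, and $\pi_t=\pi_{t+\tau}=\emptyset$. So $\{\pi_t=\emptyset,\pi_{t+\tau}\ne\emptyset\}\subset\mathcal E$, and Proposition \ref{prop:delay} gives
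\begin{align}\label{eq:tv}
\dTV(\omega^+,\omega)\le C\beta_N.
\end{align}
Write $H^+$ for the jump counts in $\omega^+$. We have also seen that
\begin{align}\label{eq:order}
H_y^+(t+\tau)\ge H_y(t)\ \text{ for all }y,\qquad H_x^+(t+\tau)=H_x(t)\ \text{ outside }\mathcal E.
\end{align}

\textit{Step 2: The other sites are delayed as well.} For $y\in\Lambda$ put
\begin{align*}
\delta(x,y)=\E[H_y(t+\tau)-H_x(t+\tau)]-\E[H_y(t)-H_x(t)].
\end{align*}
Both integrands are bounded by \eqref{eq:lipschitz}. By \eqref{eq:tv}, replacing $H$ by $H^+$ in the first expectation costs at most $C\beta_N$. Then \eqref{eq:order} gives
\begin{align*}
\delta(x,y)\ge\PP\big(H_y^+(t+\tau)\ne H_y(t)\big)-C\beta_N.
\end{align*}
The same construction based at $y$ shows that $\delta(y,x)\ge-C\beta_N$. But $\delta(x,y)=-\delta(y,x)$, so the probability in the last display is at most $2C\beta_N$. A union bound over $y\in\Lambda$ and \eqref{eq:tv} prove \eqref{eq:main}.
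\medskip

\textit{Step 3: Consequences.} Since $\eta_x(t)=\eta_x+H_x(t)$ and \eqref{eq:main} is uniform in $\eta$, every local function $f$ satisfies
\begin{align}\label{eq:sup}
\lim_{t\to\infty}\|S(t+\tau)f-S(t)f\|_\infty=0.
\end{align}
If $\mu S(t_n)\to\mu^*$ with $t_n\to\infty$, then the Feller property and \eqref{eq:sup} give $\mu^*(S(\tau)f)=\mu^*(f)$. This proves (a). For (b), note that $\mu_{s+\tau}(f)-\mu_s(f)=\mu_{s-t}(S(t+\tau)f-S(t)f)$ for all $t\ge0$, and let $t\to\infty$.
\end{proof}

\subsection{The stationary measures}
\begin{proof}[Proof of Lemma \ref{lem:merge}]
We take $\tau=1$, $o=(0,n)$ and $N=\lfloor n/q\rfloor$. The maximal path from $o$ ends on level $1$, and each arrow lowers the level by less than $q$. So this path has length at least $N$. Let $\pi=\pi'$ consist of its first $N$ vertices. Then \eqref{eq:consistent} holds and $\dTV(\omega^+,\omega)\le C\beta_N$. Outside an event of probability $e^{-N}$, some vertex $k$ is switched and $T(o)$ increases by $1$.

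Let $U$ be one of the variables $T(v)$ or $T'(v)$ with $v\in A$. When we pass from $\omega$ to $\omega^+$, the difference $T(o)-U$ does not decrease. If the path that realises $U$ in $\omega^+$ avoids $k$, then $U$ is unchanged and the difference increases by $1$. Apply the total variation bound to the truncation of $T(o)-U$ to $[-K,K+1]$. This shows that
\begin{align*}
\PP\big(\Delta(\omega)\le K\text{ and the path realising $U$ in $\omega^+$ avoids }k\big)\le(2K+1)C\beta_N.
\end{align*}

Suppose that in $\omega^+$ all these $2|A|$ paths pass through $k$. Then $k$ has level at least $2$. As levels do not increase along paths, the same paths from $v$ to $k$ are available for $T$ and for $T'$. So $T(v)-T'(v)=T(k)-T'(k)$ for all $v\in A$. This proves the claimed bound for $\omega^+$, and the total variation bound transfers it to $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stationary}]
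We use two standard facts: every stationary measure is a mixture of extremal ones, and the stationary process of an extremal one is ergodic in time.
\medskip

\textit{Ad (a):} Draw $\eta$ from $\mu$, independently of the environment. The process $H_0(t)-\int_0^tc_0(\eta(s))\,ds$ is a martingale with variance at most $\rho_+t$. Together with the ergodic theorem this gives $H_0(t)/t\to\alpha:=\mu(c_0)$ almost surely. By \eqref{eq:lipschitz} we have $\mu(c_x)=\alpha$ for all $x$. If $\alpha=0$, then $\mu$ is carried by jammed configurations, and by extremality it is a point mass.

Let $\alpha>0$. Then almost surely $V^\circ=V$ and $T(0,n)/n\to1/\alpha$. The rates are rotation invariant, so the rotated measure $\mu'$ is extremal stationary with the same $\alpha$. Its stationary process is $\eta'(t)=\eta+H'(t)$.

Fix a finite set $\Lambda\ni0$ and let $R=1+q\max_{x\in\Lambda}\dist(0,x)$. For $n\ge2R+2$, put $A_n=\Lambda\times\{n-R,\dots,n+R\}$, and call $n$ \emph{good} if $T-T'$ is constant on $A_n$. By \eqref{eq:lipschitz}, all values of $T$ and $T'$ on $A_n$ lie between $T'(0,n-2R)$ and $T(0,n+2R)$. Let $\Delta_n$ be the distance between these two numbers. With $t=2m/\alpha$, the event $T(0,m+2R)\le t$ has probability tending to one as $m\to\infty$. On this event,
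\begin{align*}
\sum_{n\le m}\Delta_n\le\int_0^t\big(H_0'(s)-H_0(s)+4R\big)\,ds.
\end{align*}
The integral is non-negative and has mean $(4R+1)t$. Hence
\begin{align*}
\limsup_{m\to\infty}\frac1m\sum_{n\le m}\PP(\Delta_n>K)\le\frac{2(4R+1)}{\alpha K}.
\end{align*}
Apply Lemma \ref{lem:merge} conditionally on $\eta$, and let first $m\to\infty$ and then $K\to\infty$. We find that the proportion of good $n\le m$ tends to one in probability.

Let $f$ be a function with values in $[0,1]$ that depends only on the spins in $\Lambda$. Let $\zeta_n$ be the integral of $f(\eta(s))$ over $[T(0,n),T(0,n+1))$, and let $s_n$ be the length of this interval. Define $\zeta_n'$ and $s_n'$ in the same way from $\eta'$ and $T'$. By the ergodic theorem, almost surely,
\begin{align}\label{eq:averages}
\frac1m\sum_{n\le m}\zeta_n\to\frac{\mu(f)}\alpha,\qquad\frac1m\sum_{n\le m}\zeta'_n\to\frac{\mu'(f)}\alpha.
\end{align}
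By \eqref{eq:lipschitz}, $\zeta_n$ is determined by $\eta$, $n$ and the differences of $T$ on $A_n$. So $\zeta_n=\zeta_n'$ for good $n$, and for every $K$,
\begin{align*}
|\zeta_n-\zeta_n'|\le K\one\{n\text{ is not good}\}+s_n\one\{s_n>K\}+s_n'\one\{s_n'>K\}.
\end{align*}
If $s_n>K$, then during the first half of the interval the next jump at $0$ is more than $K/2$ away. By the ergodic theorem, the upper limit of the Ces\`aro averages of $s_n\one\{s_n>K\}$ is thus at most $2\alpha^{-1}\PP(T(0,1)>K/2)$. The same holds for $s_n'$. Letting $m\to\infty$ and then $K\to\infty$, we see that the two limits in \eqref{eq:averages} agree. Hence $\mu=\mu'$.
\medskip

\textit{Ad (b):} By density we may assume that $f$ is local. Put $\bar f=K^{-1}\int_0^KS(s)f\,ds$. By \eqref{eq:sup} and dominated convergence, $\|S(t)f-S(t)\bar f\|_\infty\to0$. Moreover, $\|S(t)\bar f-\mu(f)\|_{L^2(\mu)}\le\|\bar f-\mu(f)\|_{L^2(\mu)}$, and the right-hand side tends to zero as $K\to\infty$ by the mean ergodic theorem.
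\medskip

\textit{Ad (c):} Let $M_L$ be the average in the statement and $f(\eta)=e^{2\pi\mathrm i\eta_0/q}$. By the mean ergodic theorem for the translations multiplied by $e^{\mathrm ik\cdot x}$, the averages $M_L$ converge in $L^2(\mu)$ to some $M$. For fixed $t$, covariances of distant spins at time $t$ tend to zero uniformly in the initial configuration, see \cite[Section I.4]{Lig85}. So $M_L(\eta(t))-S(t)M_L(\eta(0))\to0$ in $L^2$ as $L\to\infty$. For the stationary process this gives
\begin{align*}
\|M(\eta(\tau))-M(\eta(0))\|_2=\lim_{L\to\infty}\|M_L(\eta(t+\tau))-M_L(\eta(t))\|_2\le\|S(t+\tau)f-S(t)f\|_\infty
\end{align*}
for all $t$ and $\tau$. By \eqref{eq:sup}, $M$ is conserved by the dynamics.

Consequently, the measure $\one\{M\in A\}\mu$ is stationary for every Borel set $A\subset\mathbb C$. It does not charge the jammed configurations, so by (a) it is rotation invariant. It follows that $M$ is almost surely unchanged by the rotation. But the rotation multiplies $M$ by $e^{2\pi\mathrm i/q}\ne1$, and therefore $M=0$.
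\end{proof}

\section{Outlook and open problems}\label{sec:outlook}
\subsection{Backward steps and soft constraints}
Our argument needs each jump time to be carried by a single chain of waiting times. This is lost if the clocks may also step backwards, or if a leading clock slows down instead of stopping. In $d\ge3$ the theorems should then fail for some rates, because a clock that averages over its neighbours can lie in the smooth phase of \cite{GMSB93}. We expect them to persist in every dimension under sufficiently rare backward steps that respect the barriers, but we cannot prove this.

\subsection{Convergence}
Theorem \ref{thm:main} identifies all limit points as stationary, but does not show that there is only one. For translation-invariant waiting systems it is natural to conjecture that a spatially ergodic stationary measure that comes from a height function is determined by its mean slope, unless it is jammed. The proof of Theorem \ref{thm:stationary}(a) compares two solutions whose jump times stay within a tight distance of each other. The conjecture would require such a comparison for solutions whose distance is merely sublinear.

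\subsection{The speed of relaxation}
The triple logarithm in \eqref{eq:main} comes from the slow divergence of $\sum_j1/(j\log j)$, and we have not tried to optimise it. The heuristics for growing interfaces suggest decay like a power of $t$.

\end{document}
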